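\documentclass[10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bd}{\mathbf}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LtDF}{\mathcal F^{-1}(\mathbf L^2(D))}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\begin{frontmatter}
\title{A short proof that prototype decay yields warped filter bank frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the frame existence theorem of Holighaus, Wiesmeyr and Pr\r{u}\v{s}a for warped filter banks with a decaying prototype. In each channel, the norm of the samples is compared with the norm of the filtered signal, and the squared errors are then added over the channels. The only tools are Parseval's identity and the Cauchy--Schwarz and triangle inequalities. The theorem is obtained in full, with explicit frame bounds and an explicit range of decimation factors. The same proof works under a weaker moment condition on the prototype, whose exponent cannot be lowered in general.
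\end{abstract}
\end{frontmatter}

\section{Introduction}

In this note, we give an elementary proof of the main existence theorem for \emph{warped filter bank frames}. These systems were introduced by Holighaus, Wiesmeyr and Pr\r{u}\v{s}a~\cite{hwp}. Their frequency responses are, up to normalization, the functions $\theta(\Phi(\cdot)-m)$, $m\in\ZZ$, where $\theta$ is a prototype and $\Phi$ describes a frequency scale. The linear scale gives Gabor systems and the logarithmic scale gives wavelets.

The result in question is \cite[Theorem 4.11]{hwp}. It states that a decay condition on $\theta$ implies the Bessel property, provided that each channel is sampled at a rate at least proportional to its bandwidth. If $\sum_m|\theta(\cdot-m)|^2$ is also bounded below, then all sufficiently high rates give a frame. The prototype need not be smooth or compactly supported.

\textbf{Contribution.} We derive the theorem from one inequality for a single function, Lemma~\ref{lem:sampling}, which is proved in a few lines. This provides:
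\begin{itemize}
\item[(i)] A self-contained proof under the original hypotheses. It uses neither the frame operator nor any frame criterion.
\item[(ii)] A closed formula for admissible decimation factors, and frame bounds whose error is a power of the decimation parameter for every warping function.
\item[(iii)] The same conclusions under a weaker moment condition. An example shows that the limiting exponent fails, both in this condition and in the original one.
\end{itemize}

\textbf{Frame conditions through alias terms.} The proof in \cite{hwp} follows the method of Daubechies~\cite{da90} and Walnut~\cite{wa92}. It invokes a criterion of Jakobsen and Lemvig~\cite[Proposition 3.7]{jale}, which requires a uniform bound on a double sum over all channels and all aliases of a frequency $\xi$. An alias of $\xi$ may fall on the peak of a distant filter. For this reason the channels are split into two classes depending on $\xi$, and one class is controlled by inverting an auxiliary function and estimating tails of Hurwitz zeta series \cite[Lemmas 4.12 and 4.13]{hwp}. Below, aliases are counted from the center of each filter. They then all lie in the tail of that filter, and the criterion and both lemmas become unnecessary. We retain from \cite{hwp} only the one-line estimate \eqref{eq:distance}, which we derive again.

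We know of no other proof under the hypotheses of \cite{hwp}. The existence theorem of D\"orfler and Matusiak~\cite[Corollary 3.5]{doma} requires separated center frequencies and uniform decay around them, which excludes wavelets. The discretization results in \cite{hwb,hovo,rvv} reach beyond $\bd L^2$, but assume smoothness of the prototype.

\textbf{Frame conditions through sampling inequalities.} The ingredients of our argument have a long history. Periodization underlies the painless expansions of Daubechies, Grossmann and Meyer~\cite{dgm}. The closest precedent for separating the central period of each filter from its tails is the construction of almost painless frames in \cite[Section 3.4]{doma}. Cohen, Daubechies and Feauveau~\cite{cdf} applied a weighted Cauchy--Schwarz inequality to a periodization to obtain Bessel bounds for wavelets.

Lemma~\ref{lem:sampling} is a Sobolev sampling inequality of a known type; see Strichartz~\cite{str} for $H^1$, and Jaming and Malinnikova~\cite[Section 2]{jama} for critical Besov spaces, where the proof uses wavelet expansions. Applying such an inequality channel by channel is not new either. For instance, Gagnaire~\cite{gag} does so in $H^1$ for irregular Gabor systems. Our observation is that the full theorem of \cite{hwp} reduces directly to the fractional inequality on a lattice, and that this case has a very short proof.

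\section{Preliminaries}

The Fourier transform is $\hat f(\xi)=\mathcal Ff(\xi)=\int_\RR f(t)e^{-2\pi it\xi}\,dt$, and $\bd T_xf=f(\cdot-x)$. Throughout, $D\subseteq\RR$ is an open interval, and functions on $D$ are extended by zero to $\RR$. A \emph{weight} is a positive continuous function $u$ on $\RR$, and $\bd L^q_u(\RR)$ is the space with norm $\|uf\|_q$.

For a family $(g_{m,n})_{m,n\in\ZZ}$ in $\LtDF$, write $c_f(m,n):=\langle f,g_{m,n}\rangle$. The family is a \emph{frame} if there are $0<A\leq B<\infty$ with
\[
 A\|f\|_2^2\leq\|c_f\|_{\ell^2}^2\leq B\|f\|_2^2,\quad\text{for all }f\in\LtDF,
\]
and a \emph{Bessel sequence} if the upper inequality holds.

\section{Warped filter banks}

We recall the construction from \cite[Section 3]{hwp}.

\begin{definition}
A \emph{warping function} is a $\mathcal C^1$-diffeomorphism $\Phi:D\to\RR$ with $\Phi'>0$, such that $w:=(\Phi^{-1})'$ satisfies
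\begin{equation}\label{eq:moderate}
 w(\tau+\sigma)\leq v(\tau)w(\sigma),\quad\text{for all }\tau,\sigma\in\RR,
\end{equation}
for some weight $v$ with $v(\tau+\sigma)\leq v(\tau)v(\sigma)$.
\end{definition}

We fix such a $v$ and set $V(\tau):=\int_0^\tau v(\sigma)\,d\sigma$. Both $\Phi$ and $\Phi^{-1}$ preserve null sets, so almost everywhere bounds transfer between $\RR$ and $D$.

\begin{definition}
Let $\theta\in\bd L^2_{\sqrt v}(\RR)$ and let $\bd a=(a_m)_{m\in\ZZ}$ be positive numbers, the \emph{decimation factors}. The \emph{warped filter bank} $\mathcal G(\Phi,\theta,\bd a)$ consists of the functions
\[
 g_{m,n}:=\sqrt{a_m}\,\bd T_{na_m}\mathcal F^{-1}h_m,\quad m,n\in\ZZ,\qquad\text{where } h_m:=\theta(\Phi(\cdot)-m)\text{ on }D.
\]
\end{definition}

By substitution and \eqref{eq:moderate}, $\|h_m\|_2^2\leq w(m)\int_\RR|\theta|^2v<\infty$. Thus, for $f\in\LtDF$, the product $\hat f\,\overline{h_m}$ is integrable, and Plancherel's theorem gives
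\begin{equation}\label{eq:coeff}
 c_f(m,n)=\sqrt{a_m}\int_\RR\hat f(\xi)\overline{h_m(\xi)}\,e^{2\pi ina_m\xi}\,d\xi.
\end{equation}
Also by \eqref{eq:moderate}, the distance of $\xi\in D$ from the center frequency $b_m:=\Phi^{-1}(m)$ satisfies
\begin{equation}\label{eq:distance}
 |\xi-b_m|=\left|\int_0^{\Phi(\xi)-m}w(\tau+m)\,d\tau\right|\leq w(m)\,|V(\Phi(\xi)-m)|.
\end{equation}

\section{Warped filter bank frames}

The frame bounds will be expressed through
\[
 A_1:=\essinf_{\tau\in\RR}\sum_{m\in\ZZ}|\theta(\tau-m)|^2,\qquad
 B_1:=\esssup_{\tau\in\RR}\sum_{m\in\ZZ}|\theta(\tau-m)|^2,
\]
and
\[
 M_p:=\esssup_{\tau\in\RR}\sum_{m\in\ZZ}|V(\tau-m)|^p\,|\theta(\tau-m)|^2,\qquad
 \kappa_p:=4\sum_{k\in\ZZ\setminus\{0\}}\left(|k|-\tfrac12\right)^{-p}.
\]
The constant $\kappa_p$ is finite for $p>1$.

\subsection{The frame property from prototype decay}

\begin{theorem}[{\cite[Theorem 4.11]{hwp}}]\label{thm:main}
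Consider a warping function $\Phi$ and a prototype $\theta\in\bd L^2_{\sqrt v}(\RR)$. Suppose that, for some $\epsilon>0$ and $C_1,C_2<\infty$,
\begin{equation}\label{eq:decay}
 |\theta(\tau)|\leq C_1(1+|\tau|)^{-1-\epsilon}\quad\text{and}\quad
 |\theta(\tau)|\leq C_2(1+|V(\tau)|)^{-1-\epsilon},\quad\text{for a.e. }\tau\in\RR.
\end{equation}
\begin{itemize}
\item[(i)] If $\tilde a>0$ and $a_m\leq\tilde a/w(m)$ for all $m\in\ZZ$, then $\mathcal G(\Phi,\theta,\bd a)$ is a Bessel sequence.
\item[(ii)] If $A_1>0$, then there is $\tilde a_0>0$ such that every choice of decimation factors $a_m\leq\tilde a_0/w(m)$, $m\in\ZZ$, makes $\mathcal G(\Phi,\theta,\bd a)$ a frame for $\LtDF$.
\end{itemize}
\end{theorem}

The proof needs one auxiliary result, which says that sampling nearly preserves the norm of a function with concentrated spectrum.

\begin{lemma}\label{lem:sampling}
Let $p>1$, $a>0$, $b\in\RR$ and $G\in\bd L^1(\RR)\cap\bd L^2(\RR)$. The sequence $c_n:=\sqrt a\int_\RR G(\xi)e^{2\pi ina\xi}\,d\xi$, $n\in\ZZ$, satisfies
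\[
 \big(\|c\|_{\ell^2}-\|G\|_2\big)^2\leq\kappa_p\int_\RR|a(\xi-b)|^p\,|G(\xi)|^2\,d\xi.
\]
\end{lemma}

\begin{proof}
Passing to $a^{-1/2}G(b+\cdot/a)$, we may assume $a=1$ and $b=0$. We may also assume that the right hand side is finite. For almost every $x\in I:=[-\frac12,\frac12)$, the series in
\[
 P(x):=\sum_{k\in\ZZ}G(x+k),\qquad Q(x):=\Big(\sum_{k\in\ZZ}|G(x+k)|^2\Big)^{1/2}
\]
converge absolutely. Each of $|P(x)|$ and $Q(x)$ differs from $|G(x)|$ by at most $\sum_{k\neq0}|G(x+k)|$. Since $|x+k|\geq|k|-\frac12$, the Cauchy--Schwarz inequality gives
\[
 \big(|P(x)|-Q(x)\big)^2\leq4\Big(\sum_{k\neq0}|G(x+k)|\Big)^2\leq\kappa_p\sum_{k\neq0}|x+k|^p\,|G(x+k)|^2.
\]
Integrating over $I$, we get $\big\||P|-Q\big\|_{\bd L^2(I)}^2\leq\kappa_p\int_\RR|\xi|^p|G(\xi)|^2\,d\xi$. Now $\|Q\|_{\bd L^2(I)}=\|G\|_2$, so $P\in\bd L^2(I)$. As $c_n=\int_IP(x)e^{2\pi inx}\,dx$, Parseval's identity gives $\|P\|_{\bd L^2(I)}=\|c\|_{\ell^2}$. The claim follows from the triangle inequality in $\bd L^2(I)$.
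\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p=1+\epsilon$. By \eqref{eq:decay}, both $|\theta|^2$ and $|V|^p|\theta|^2$ are at most $C_1C_2(1+|\cdot|)^{-p}$ almost everywhere. Hence $B_1$ and $M_p$ are at most $2C_1C_2\sum_{k\geq1}k^{-p}<\infty$.

Let $a_m\leq\tilde a/w(m)$ for all $m$, fix $f\in\LtDF$, and put
\[
 x_m:=\|c_f(m,\cdot)\|_{\ell^2},\qquad y_m:=\|\hat f\,\overline{h_m}\|_2.
\]
Then $\|x\|_{\ell^2}=\|c_f\|_{\ell^2}$, while $\|y\|_{\ell^2}^2=\int_D|\hat f|^2\sum_m|h_m|^2$ lies between $A_1\|f\|_2^2$ and $B_1\|f\|_2^2$. In view of \eqref{eq:coeff}, we can apply Lemma~\ref{lem:sampling} with $G=\hat f\,\overline{h_m}$, $a=a_m$ and $b=b_m$. By \eqref{eq:distance}, we have $a_m|\xi-b_m|\leq\tilde a\,|V(\Phi(\xi)-m)|$, and therefore
\[
 \|x-y\|_{\ell^2}^2\leq\kappa_p\tilde a^p\int_D|\hat f(\xi)|^2\sum_{m\in\ZZ}|V(\Phi(\xi)-m)|^p\,|\theta(\Phi(\xi)-m)|^2\,d\xi\leq\kappa_pM_p\tilde a^p\,\|f\|_2^2.
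\]
The triangle inequality in $\ell^2(\ZZ)$ yields
\begin{equation}\label{eq:bounds}
 \Big(\sqrt{A_1}-\sqrt{\kappa_pM_p\tilde a^p}\Big)\|f\|_2\leq\|c_f\|_{\ell^2}\leq\Big(\sqrt{B_1}+\sqrt{\kappa_pM_p\tilde a^p}\Big)\|f\|_2.
\end{equation}
This proves (i), and it proves (ii) for any $\tilde a_0>0$ with $\kappa_pM_p\tilde a_0^p<A_1$.
\end{proof}

\subsection{On the decay condition and the frame bounds}

The decay condition \eqref{eq:decay} was used only to show that $B_1$ and $M_p$ are finite. We have therefore proved a stronger statement.

\begin{corollary}\label{cor:moment}
Let $\Phi$ be a warping function and $0\neq\theta\in\bd L^2_{\sqrt v}(\RR)$. Assume $B_1<\infty$ and $M_p<\infty$ for some $p>1$. If $a_m\leq\tilde a/w(m)$ for all $m\in\ZZ$, then \eqref{eq:bounds} holds for all $f\in\LtDF$. In particular, $\mathcal G(\Phi,\theta,\bd a)$ is a Bessel sequence, and it is a frame if
\[
 \tilde a<\left(\frac{A_1}{\kappa_pM_p}\right)^{1/p}.
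\]
\end{corollary}

\begin{remark}
Under \eqref{eq:decay}, every $p\in(1,1+2\epsilon)$ is admissible. Indeed, with $t=p/(1+\epsilon)<2$,
\[
 |V|^p|\theta|^2=\big(|V|^{1+\epsilon}|\theta|\big)^t\,|\theta|^{2-t}\leq C_2^tC_1^{2-t}(1+|\cdot|)^{-(2+2\epsilon-p)},
\]
and $2+2\epsilon-p>1$. So for every $s<\frac12+\epsilon$ and every $\Phi$, we obtain frame bounds $A_1-O(\tilde a^s)$ and $B_1+O(\tilde a^s)$ as $\tilde a\to0$. For comparison, when $\Phi=\log$ and $v=e^{(\cdot)}$, the error estimate in the proof of \cite[Lemma 4.13]{hwp} is of order $(\log(1/\tilde a))^{-\epsilon}$.
\end{remark}

The next two examples show that the hypothesis of Corollary~\ref{cor:moment} is strictly weaker than \eqref{eq:decay}, and that neither $p=1$ nor $\epsilon=0$ can be allowed in general.

\begin{example}[Wavelets]
Let $\Phi=\log$ and $v=w=e^{(\cdot)}$, so that $V(\tau)=e^\tau-1$. Suppose that \eqref{eq:decay} holds with $1+\epsilon$ replaced by some $\beta>\frac12$, and choose $p\in(1,2\beta)$. Up to a constant, $(1+|V(\tau)|^p)|\theta(\tau)|^2$ is bounded by $(1+|\tau|)^{-2\beta}$ for $\tau\leq0$ and by $e^{(p-2\beta)\tau}$ for $\tau\geq0$. Thus $B_1,M_p<\infty$ and $\theta\in\bd L^2_{\sqrt v}(\RR)$. For this scale, Theorem~\ref{thm:main} therefore holds with any decay exponent above $\frac12$, a threshold familiar from the wavelet Bessel bounds in \cite{cdf}.
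\end{example}

\begin{example}[Gabor systems]
Let $\Phi(\xi)=\xi$ on $\RR$ and $v=w=1$, so that $V(\tau)=\tau$. The prototype
\[
 \theta(\tau)=\frac1{(2+|\tau|)\log(2+|\tau|)}
\]
lies in $\bd L^2(\RR)$, satisfies \eqref{eq:decay} with $\epsilon=0$, and has $B_1,M_1<\infty$. Take $a_m=\tilde a$ for all $m$, and let $\hat f$ be the indicator function of $[0,2N]$ for a positive integer $N$. By \eqref{eq:coeff}, $c_f(m,0)\geq\sqrt{\tilde a}\int_0^N\theta$ for $1\leq m\leq N$. Hence
\[
 \frac{\|c_f\|_{\ell^2}^2}{\|f\|_2^2}\geq\frac{\tilde a}2\left(\int_0^N\theta(\tau)\,d\tau\right)^2\longrightarrow\infty\quad\text{as }N\to\infty,
\]
and the Bessel property fails for every $\tilde a>0$.
\end{example}

\subsection{Prototypes in $\bd L^2_{\sqrt w}(\RR)$}

A variant in \cite[Section 4.3]{hwp} assumes $\theta\in\bd L^2_{\sqrt w}(\RR)$ and $a_m\leq\tilde a/v(m)$, and replaces $V$ by $W(\tau):=\int_0^\tau w(\sigma)\,d\sigma$. Using \eqref{eq:moderate} in the form $w(\tau+m)\leq v(m)w(\tau)$, we get
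\[
 \|h_m\|_2^2\leq v(m)\int_\RR|\theta|^2w<\infty\qquad\text{and}\qquad|\xi-b_m|\leq v(m)\,|W(\Phi(\xi)-m)|.
\]
Thus \eqref{eq:coeff} still holds and $a_m|\xi-b_m|\leq\tilde a\,|W(\Phi(\xi)-m)|$. The proof of Theorem~\ref{thm:main}, with $W$ in place of $V$, then gives this variant of the theorem and of Corollary~\ref{cor:moment}.

\section{Conclusion and Outlook}

The existence of warped filter bank frames follows from a comparison of the decimated filter bank with the undecimated one. The warping enters this comparison only through \eqref{eq:distance}, and the error is controlled by a single moment of the prototype. We have not optimized $\kappa_p$, and we do not claim that \eqref{eq:bounds} reaches the low redundancies at which frames were observed numerically in \cite[Section 5.1]{hwp}. It would be of interest to know whether a sharper form of Lemma~\ref{lem:sampling} can do so.

\end{document}
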